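\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
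\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\bLambda}{\mathbf{\Lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the asymptotic independence of spiked eigenvalues and linear spectral statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Zheng, Pan and Zhong proved that the spiked eigenvalues of a large sample covariance matrix are asymptotically normal and asymptotically independent of its linear spectral statistics. They require only four moments and no block structure of the population. We give a short proof of both statements in the same generality. An exact identity reduces the joint characteristic function to a first order expansion in one observation, and this expansion gives the normality, the variance and the independence together. The proof needs no truncation of the data matrix, no martingale central limit theorem and no comparison with Gaussian data. It does not use the central limit theorem for linear spectral statistics either. As a result, the independence holds with one assumption fewer and for all smooth test functions.
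\end{abstract}

\section{Introduction}

Inference about a population covariance matrix often rests on the eigenvalues of its sample version. When the dimension $p$ is comparable to the sample size $n$, two kinds of statistics are in common use: the few largest eigenvalues, and sums of a function over all eigenvalues, known as linear spectral statistics (LSS). Background on both can be found in \cite{BS10}.

In the spiked model of \cite{J01}, finitely many population eigenvalues stand apart from the rest. The limits of the corresponding sample eigenvalues were found by \cite{BaS06}. Their central limit theorem (CLT) is due to \cite{P07} for Gaussian data and to \cite{BY08,BY12} for block diagonal populations. \cite{JB21} went beyond the block diagonal case by moment comparison. Approaches through local laws, which ask for more moments, appear in \cite{BDWW22}, \cite{Y20} and \cite{WQ26}.

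The CLT for LSS was proved by \cite{BS04} when the fourth moment is the Gaussian one. \cite{PZ08} allowed any finite fourth moment, and \cite{NY16} treated test functions that are not analytic.

The two kinds of statistics were brought together by \cite{LHY20}, who showed that the spiked eigenvalues are asymptotically independent of the trace in a block diagonal model. The general theorem, for all analytic test functions and arbitrary population eigenvectors, is Theorem 2.4 of \cite{ZZPZ}; our numbering follows their 2020 preprint. \cite{LHBS23} obtained an independence result for diverging spikes.

The argument of \cite{ZZPZ} reduces a spike to a quadratic form in a resolvent at a real point. The data are truncated, and the resolvent is controlled on events of high probability. A martingale CLT is then applied, with conditional variances computed by adapting parts of \cite{BMP07} and \cite{BS04}. The mean comes from a replacement by Gaussian data, and a second quadratic form has to be analysed as well. Finally, independence is obtained by reopening the martingale proof of the CLT for LSS.

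This paper gives a proof without these steps. We centre the quadratic form by the \emph{random} normalized trace of the resolvent. Its expected product with any symmetric function $F$ of the observations is then exactly $\sqrt n\,E(\zeta gF)$. Here $g$ is a diagonal resolvent entry, and $\zeta$ is a rank one quadratic form in the first observation with conditional mean zero; see \eqref{key}. So it is enough to expand $gF$ to first order in that observation. Since $|\zeta|^2$ is uniformly integrable, the remainders need only be bounded in $L^2$ and tend to zero in probability, for which four moments suffice.

Several ingredients are borrowed. Differential equations for characteristic functions were used for LSS by \cite{LP09}. The closest work in method is \cite{S11}, who derived such an equation from symmetry and one Schur complement; the algebra in Lemma \ref{expand} is also found there. The Helffer--Sj\"ostrand formula is used as in \cite{ORS11} and \cite{NY16}. The stability argument in the Appendix follows \cite{HT05}, and the inversion in Section 4 is the device of \cite{G71} for sample quantiles. From \cite{ZZPZ} we keep the quadratic form, its rank one increment, and the observation that such an increment is almost uncorrelated with a quadratic form of bounded spectral norm.

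Section 2 states the results. Section 3 proves the theorem on quadratic forms, and Section 4 passes from it to the eigenvalues. The Appendix proves a standard estimate for the Marchenko--Pastur law.

We write $|\ba|$ for the Euclidean norm of a vector, $\|\bA\|$ for the spectral norm of a matrix and $\|Y\|_r$ for the $L^r$ norm of a random variable. Transposition never includes complex conjugation, and $C$ is a constant whose value may vary.

\section{The main results}

Let $\bX=n^{-1/2}(q_{ij})$ be a real $p\times n$ random matrix and $\bGamma$ a real nonrandom $p\times p$ matrix. Put $\bSigma=\bGamma\bGamma\tp$, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of
\[
\bS_n=\bGamma\bX\bX\tp\bGamma\tp .
\]
Let $\alpha_1\ge\dots\ge\alpha_p$ be the eigenvalues of $\bGamma\tp\bGamma$, with orthonormal eigenvectors $\bu_i=(u_{i1},\dots,u_{ip})\tp$. For a fixed number $K$ of spikes, set
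\[
\bLambda_S=\mathrm{diag}(\alpha_1,\dots,\alpha_K),\quad \bU_1=(\bu_1,\dots,\bu_K),\quad
\bT=\sum_{j>K}\alpha_j\bu_j\bu_j\tp,\quad \bB=\bX\tp\bT\bX .
\]

\subsection{Limiting laws for quadratic forms and spiked eigenvalues}

\noindent\textbf{Assumption 1.} The $q_{ij}$ come from one i.i.d.\ array with mean $0$, variance $1$ and finite fourth moment $\gamma_4$. We put $\kappa=\gamma_4-3$.

\noindent\textbf{Assumption 2.} The ratio $c_n=p/n$ has a limit $c\in(0,\infty)$.

\noindent\textbf{Assumption 3.} $\|\bSigma\|$ is bounded, and the empirical spectral distribution $H_n$ of $\bSigma$ converges weakly to $H$.

\medskip
Let $F^{c,H}$ be the Marchenko--Pastur law with parameters $(c,H)$, and let $\nu=(1-c)\delta_0+cF^{c,H}$ be its companion law. Define $\nu_n$ in the same way from $c_n$ and the empirical spectral distribution of $\bT$. The functions attached to these two laws are
\begin{align*}
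s(z)&=\int\frac{d\nu(\lambda)}{z-\lambda}, &
\psi(\alpha)&=\alpha+c\alpha\int\frac{t}{\alpha-t}\,dH(t),\\
s_n(z)&=\int\frac{d\nu_n(\lambda)}{z-\lambda}, &
\psi_n(\alpha)&=\alpha+\frac{\alpha}{n}\tr\bT(\alpha\bI-\bT)^{-1}.
\end{align*}

\noindent\textbf{Assumption 4.} The spikes $\alpha_1>\dots>\alpha_K$ are fixed, exceed $\limsup_n\alpha_{K+1}$, and satisfy $\psi'(\alpha_i)>0$.

\noindent\textbf{Assumption 5.} With $d_i=\alpha_i^2\psi'(\alpha_i)/\psi(\alpha_i)$, the $K\times K$ matrix with entries
\begin{equation}\label{cov}
\frac{d_id_j}{\alpha_i\alpha_j}\Big\{\frac{2\delta_{ij}}{\psi'(\alpha_i)}+\kappa\sum_{k=1}^pu_{ik}^2u_{jk}^2\Big\}
\end{equation}
converges to a matrix $\bSigma_\lambda$.

\begin{Rem}
These are Assumptions 1--5 of \cite{ZZPZ}, with two conventions made explicit. The spikes are left out of $\psi_n$, since otherwise $\psi_n(\alpha_i)$ is undefined. They also lie above the other population eigenvalues, as is implicit when $\alpha_i$ is paired with the $i$-th largest sample eigenvalue. Spikes in other positions are covered by Remark \ref{ext}.
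\end{Rem}

Call a smooth real function $f$, possibly depending on $n$, \emph{admissible} if its support lies in a fixed compact set and each of its derivatives is bounded uniformly in $n$. For a nonrandom real unit vector $\bu$, define
\[
W(\bu,f)=\sqrt n\,\Big\{\bu\tp\bX f(\bB)\bX\tp\bu-\frac1n\tr f(\bB)\Big\}.
\]
The results on eigenvalues will follow from the next theorem, which involves no spectral gap.

\begin{Th}\label{T1}
Let Assumptions 1--3 hold. For a fixed $r$, let $f_1,\dots,f_r,\varphi$ be admissible, and let $\bv_1,\dots,\bv_r$ be nonrandom real unit vectors in the kernel of $\bT$. Put $Z=\sum_aW(\bv_a,f_a)$ and $L=\tr\varphi(\bS_n)$. Then
\[
Ee^{\ii(Z+L)}-e^{-\sigma_n^2/2}Ee^{\ii L}\to0,
\]
where
\begin{equation}\label{sig}
\sigma_n^2=\sum_{a,b=1}^r\Big\{2(\bv_a\tp\bv_b)^2\int f_af_b\,d\nu+\kappa\sum_{j=1}^pv_{aj}^2v_{bj}^2\int f_a\,d\nu\int f_b\,d\nu\Big\}.
\end{equation}
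\end{Th}

Put $\theta_i=\psi_n(\alpha_i)$, $\xi_i=\sqrt n(\lambda_i-\theta_i)/\theta_i$ and $\bxi=(\xi_1,\dots,\xi_K)\tp$. The first consequence is Theorem 2.2 of \cite{ZZPZ}.

\begin{Th}\label{T2}
Under Assumptions 1--5, $\bxi$ converges in distribution to $N(0,\bSigma_\lambda)$.
\end{Th}

\subsection{Joint law of spiked eigenvalues and linear spectral statistics}

Let $\varphi$ be real and infinitely differentiable on an open interval containing
\begin{equation}\label{interval}
\big[\liminf_n\alpha_p\,I(c<1)(1-\sqrt c)^2,\ \alpha_1(1+\sqrt c)^2\big],
\end{equation}
and put $L_p(\varphi)=\sum_{j=1}^p\varphi(\lambda_j)-p\int\varphi\,dF^{c_n,H_n}$. The main theorem is the following.

\begin{Th}\label{T3}
Under Assumptions 1--5, $\bxi$ and $L_p(\varphi)$ are asymptotically independent. More precisely, $L_p(\varphi)$ is tight, and for all $\bt\in\mathbb R^K$ and $\tau\in\mathbb R$,
\[
E\exp\{\ii\bt\tp\bxi+\ii\tau L_p(\varphi)\}-\exp(-\bt\tp\bSigma_\lambda\bt/2)\,E\exp\{\ii\tau L_p(\varphi)\}\to0 .
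\]
\end{Th}

\begin{Rem}
Thus, along any subsequence on which $L_p(\varphi)$ has a limit law, $(\bxi,L_p(\varphi))$ converges to the product of $N(0,\bSigma_\lambda)$ and that law. By linearity in $\varphi$, the same is true for several test functions, and hence for complex valued ones.
\end{Rem}

\begin{Rem}
Theorem 2.4 of \cite{ZZPZ} has two further hypotheses. One is that $\varphi$ is analytic. The other, their Assumption 7, is the convergence of $p^{-1}\sum_ja_{1j}(z)a_{1j}(w)$ and $p^{-1}\sum_ja_{1j}(z)a_{2j}(z)$, where $a_{kj}(z)$ is the $j$-th diagonal entry of $\bGamma\tp(\bI-s(z)\bSigma)^{-k}\bGamma$. Under these hypotheses $L_p(\varphi)$ has a normal limit by Theorem 1.4 of \cite{PZ08}, which is also where \cite{ZZPZ} take this marginal law from. Theorem \ref{T3} then gives their joint normal limit with independent components.
\end{Rem}

\section{Proof of Theorem \ref{T1}}

Write $\bX=(\bx,\bX_1)$, where $\bx=n^{-1/2}\bq$ is the first column, and let $E_1$ be expectation over $\bq$ alone. The variable $z$ ranges over a bounded subset of $\mathbb C\setminus\mathbb R$, and $\eta=|\im z|$. We write $Y\lesssim y$ if $|Y|\le C\eta^{-k}y$, where $k$ is an absolute constant and $C$ is nonrandom and independent of $n$ and $z$. Limits are taken with $z$ fixed. We first collect four elementary facts.

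\medskip
1. For nonrandom complex matrices $\bA$ and $\bC$, expanding the product gives
\begin{equation}\label{quad}
E(\bq\tp\bA\bq-\tr\bA)(\bq\tp\bC\bq-\tr\bC)=\tr\bA(\bC+\bC\tp)+\kappa\sum_jA_{jj}C_{jj}.
\end{equation}
Put $\langle\bC\rangle=\bx\tp\bC\bx-n^{-1}\tr\bC$. If $\bC$ and $\ba$ depend only on $\bX_1$, it follows that $E_1|\langle\bC\rangle|^2\le C\|\bC\|^2/n$ and $E_1|\ba\tp\bq|^4\le C|\ba|^4$.

2. The variables $(\bu\tp\bq)^4$, over all $p$ and all nonrandom real unit vectors $\bu$, are uniformly integrable. Indeed, split each entry of $\bq$ into a bounded centred part and a centred part with fourth moment at most $\epsilon$. The first parts give a sum bounded in $L^8$, and the second parts give a sum with fourth moment at most $3\epsilon$.

3. (Helffer--Sjöstrand formula.) For admissible $f$ and any fixed $m\ge1$,
\begin{equation}\label{HS}
f(\lambda)=\int_{\mathbb C}\frac{\omega_f(z)}{z-\lambda}\,d^2z\quad(\lambda\in\mathbb R),\qquad |\omega_f(z)|\le C\eta^m,
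\end{equation}
where $\omega_f$ vanishes outside a fixed compact set and $\omega_f(\bar z)=\overline{\omega_f(z)}$. This is the Cauchy--Pompeiu formula with $\omega_f=-\pi^{-1}\bar\partial\tilde f$ and $\tilde f(x+\ii y)=\rho(y)\sum_{j\le m}f^{(j)}(x)(\ii y)^j/j!$, where $\rho$ is an even smooth cutoff equal to one near zero. We take $m$ larger than all the exponents $k$ below. A bound $\lesssim1$ then justifies dominated convergence in integrals against $\omega_f$.

4. The symbol $\cR$ denotes any random variable such that
\[
\|\sqrt n\,\cR\|_2\lesssim1\qquad\text{and}\qquad\sqrt n\,\cR\to0\ \text{ in probability}.
\]
The basic example is a product $YY'$ with $\|Y\|_2\lesssim n^{-1/2}$, $Y'\lesssim1$ and $Y'=o_p(1)$. Given the first condition, the second is equivalent to $\|\sqrt n\,\cR\|_1\to0$. So the integral of such a remainder against $\omega_f$ is again one. If $|\zeta|^2$ is uniformly integrable, then
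\begin{equation}\label{rem}
\sqrt n\,E(\zeta\cR)\to0,
\end{equation}
because $\sqrt n\,E|\zeta\cR|\le A\|\sqrt n\,\cR\|_1+\|\zeta I(|\zeta|>A)\|_2\|\sqrt n\,\cR\|_2$ for every $A>0$.

\medskip
\noindent\textbf{Removing the first column.}
Let $\bG=(z\bI-\bB)^{-1}$ and $\bG_1=(z\bI-\bX_1\tp\bT\bX_1)^{-1}$. For a nonrandom real unit vector $\bu$ with $\bT\bu=0$, put
\begin{gather*}
\bM=\bT+\bT\bX_1\bG_1\bX_1\tp\bT,\qquad \bN=\bT\bX_1\bG_1^2\bX_1\tp\bT,\\
\bh=\bh(\bu,z)=\bu+\bT\bX_1\bG_1\bX_1\tp\bu .
\end{gather*}
The singular value decomposition of $\bT^{1/2}\bX_1$ shows that $\|\bM\|$, $\|\bN\|$ and $\|\bT\bX_1\bG_1\|$ are $\lesssim1$. As $E|\bX_1\tp\bu|^4\le E(\bu\tp\bq)^4\le C$, we also have
\begin{equation}\label{hbound}
E|\bh|^4\lesssim1,\qquad E|\bq\tp\bh|^4\lesssim1 .
\end{equation}
The Schur complement formula reads
\begin{equation}\label{schur}
\bG=\begin{pmatrix}0&0\\0&\bG_1\end{pmatrix}+g\,\br\br\tp,\qquad
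\br=\begin{pmatrix}1\\ \bG_1\bX_1\tp\bT\bx\end{pmatrix},\qquad
g=G_{11}=\frac1{z-\bx\tp\bM\bx}.
\end{equation}
Here $\bu\tp\bX\br=\bx\tp\bh$, $\bT\bX\br=\bM\bx$ and $\br\tp\br=1+\bx\tp\bN\bx$. In particular,
\begin{equation}\label{incr}
(\bG\bX\tp\bu)_1=g\,\bx\tp\bh,\qquad
\bu\tp\bX\bG\bX\tp\bu=\bu\tp\bX_1\bG_1\bX_1\tp\bu+g\,(\bx\tp\bh)^2 .
\end{equation}
Note also that $\im(z-\bx\tp\bM\bx)/\im z\ge1$, and that this inequality survives taking expectations.

The next two lemmas do not involve $\bu$. They and their proofs remain valid with $\bGamma\tp\bGamma$ in place of $\bT$, once $\nu_n$ is defined from $H_n$.

\begin{Lemma}\label{expand}
Let $Y$ be $g$, or $\tr f(\bB)$ with $f$ admissible. Then $Y=Y_0+\langle\bC\rangle+\cR$, where $Y_0$ and $\bC$ depend only on $\bX_1$ and $\|\bC\|\lesssim1$. In the first case $Y_0$ is $g_0=(z-n^{-1}\tr\bM)^{-1}$, and in the second case $Y_0$ is real.
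\end{Lemma}

\begin{proof}
Put $\Delta=\tr\bG-\tr\bG_1=g(1+\bx\tp\bN\bx)$ and $\Delta_0=g_0(1+n^{-1}\tr\bN)$. By \eqref{schur}, $\Delta$ is the trace of a rank one matrix of norm at most $2/\eta$. So $g,g_0,\Delta,\Delta_0\lesssim1$. From $1/g=1/g_0-\langle\bM\rangle$ we get
\[
g-g_0=g_0g\langle\bM\rangle,\qquad \Delta-\Delta_0=g_0\langle\bN\rangle+g_0\Delta\langle\bM\rangle .
\]
Both differences therefore have $L^2$ norm $\lesssim n^{-1/2}$. Hence replacing $g$ and $\Delta$ on the right by $g_0$ and $\Delta_0$ causes an error $\cR$. This gives the expansion for $g$ and for $\tr\bG$. Integrate the latter against $\omega_f$.
\end{proof}

\begin{Lemma}\label{MP}
We have $g\to s(z)$ in probability. For admissible $f$, the variable $\tr f(\bB)-n\int f\,d\nu_n$ is bounded in $L^2$.
\end{Lemma}

Lemma \ref{MP} is the Marchenko--Pastur law with its usual rate, and is proved in the Appendix.

\medskip
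\noindent\textbf{The basic identity.}
Let $F$ be a square integrable symmetric function of the columns of $\bX$. Each of $\ba\tp\bX\bG\bX\tp\bu=\sum_k(\bX\tp\ba)_k(\bG\bX\tp\bu)_k$ and $\tr\bG=\sum_kG_{kk}$ is a sum of $n$ terms that are permuted along with the columns. For nonrandom $\ba$, \eqref{incr} therefore gives
\begin{equation}\label{sym}
E(F\,\ba\tp\bX\bG\bX\tp\bu)=E\{Fg\,(\ba\tp\bq)(\bq\tp\bh)\},\qquad E(F\,n^{-1}\tr\bG)=E(Fg).
\end{equation}
Write $W(\bu,z)$ for $W(\bu,f)$ with $f(\lambda)=1/(z-\lambda)$. Taking $\ba=\bu$ and subtracting, we obtain
\begin{equation}\label{key}
E\{W(\bu,z)F\}=\sqrt n\,E(\zeta gF),\qquad \zeta=(\bu\tp\bq)(\bq\tp\bh)-1 .
\end{equation}
Since $\bT\bu=0$, we have $\bu\tp\bh=1$. Thus $E_1\zeta=0$, and for $\bC$ depending only on $\bX_1$, \eqref{quad} yields
\begin{equation}\label{zetaC}
E_1(\zeta\,\bq\tp\bC\bq)=\bu\tp(\bC+\bC\tp)\bh+\kappa\sum_ju_jh_jC_{jj}.
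\end{equation}
The modulus of the right side is at most $(2+|\kappa|)\|\bC\||\bh|$. Moreover $\|\zeta\|_2\lesssim1$, and $|\zeta|^2$ is uniformly integrable for fixed $z$, by fact 2, \eqref{hbound} and the Cauchy--Schwarz inequality.

\medskip
\noindent\textbf{First order expansion.}
Fix $t\in[0,1]$ and take $F=e^{\ii(tZ+L)}$. The constants below do not depend on $t$. Lemma \ref{expand} applies to $L$, because $L=\tr\varphi(\bX\tp\bGamma\tp\bGamma\bX)+(p-n)\varphi(0)$. It also shows that $n^{-1/2}\tr f_b(\bB)$ is a function of $\bX_1$ up to an error $\cR$. For the quadratic forms in $Z$ we use \eqref{HS} and \eqref{incr}, and replace $g$ by $s$ using Lemma \ref{MP} and \eqref{hbound}. Altogether $tZ+L=\Phi_0+\delta$, where $\Phi_0$ is a real function of $\bX_1$ and
\[
\delta=\langle\bC\rangle+\frac{t}{\sqrt n}J+\cR,\qquad
J=\sum_{b=1}^r\int s(w)\{\bq\tp\bh(\bv_b,w)\}^2\,\omega_{f_b}(w)\,d^2w .
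\]
Here $\|\bC\|$, $\|J\|_2$ and $\sqrt n\|\delta\|_2$ are bounded. With $F_0=e^{\ii\Phi_0}$, it follows that $F=F_0(1+\ii\delta)+\cR$. Since $(g-g_0)(F-F_0)=\cR$ and $g_0\to s(z)$ in probability,
\begin{equation}\label{gF}
gF=g_0F+(g-g_0)F_0+\cR=g_0F_0+\langle\tilde\bC\rangle+\frac{\ii t}{\sqrt n}\,s(z)F_0J+\cR,
\end{equation}
where $\tilde\bC$ depends only on $\bX_1$ and $\|\tilde\bC\|\lesssim1$.

Insert \eqref{gF} in \eqref{key}. The first term contributes zero because $E_1\zeta=0$. The second, which carries the increment of $L$, contributes $\lesssim n^{-1/2}$ by \eqref{zetaC}. The last contributes $o(1)$ by \eqref{rem}. Therefore
\begin{equation}\label{stein}
E\{W(\bu,z)F\}=\ii t\,s(z)E(F_0\zeta J)+o(1),
\end{equation}
and every term here is $\lesssim1$.

\medskip
\noindent\textbf{Calculation of the variance.}
Let $\bv$ be one of the $\bv_b$, fix a nonreal $w\ne z$, and put $\bk=\bh(\bv,w)$. Since $\bu\tp\bk=\bv\tp\bh=\bu\tp\bv$, formula \eqref{zetaC} gives
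\begin{equation}\label{twoterms}
E_1\{\zeta(\bq\tp\bk)^2\}=2(\bu\tp\bv)\,\bh\tp\bk+\kappa\sum_ju_jh_jk_j^2 .
\end{equation}
Both terms can be evaluated by symmetry again. In \eqref{sym} we may replace $Fg$ by $F_0s(z)$, because the difference is bounded and $o_p(1)$ while the other factor is bounded in $L^2$. Applying $E_1$ then gives
\[
E\{F\,\bv\tp\bX\bG(z)\bX\tp\bu\}=s(z)(\bu\tp\bv)EF+o(1).
\]
The same reasoning, applied to $\sum_k(\bG(w)\bX\tp\bv)_k(\bG(z)\bX\tp\bu)_k$, gives
\begin{align*}
E\{F\,\bv\tp\bX\bG(w)\bG(z)\bX\tp\bu\}&=E\{Fg(z)g(w)(\bq\tp\bh)(\bq\tp\bk)\}\\
&=s(z)s(w)E(F_0\,\bh\tp\bk)+o(1).
\end{align*}
As $\bG(w)\bG(z)=\{\bG(z)-\bG(w)\}/(w-z)$, these two relations imply
\begin{equation}\label{hk}
s(z)s(w)E(F_0\,\bh\tp\bk)=(\bu\tp\bv)\int\frac{d\nu(\lambda)}{(z-\lambda)(w-\lambda)}\;EF+o(1).
\end{equation}

For the second term of \eqref{twoterms} we show that
\begin{equation}\label{coord}
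\max_jE|h_j-u_j|^2\to0 .
\end{equation}
Let $j=j(n)$ attain the maximum. The vector $\hat\bh=\bu+\bT\bX\bG\bX\tp\bu$ is symmetric in the columns, and $\hat\bh-\bh=n^{-1}g(\bq\tp\bh)\bM\bq$ by \eqref{schur}. So $\|\ba\tp(\hat\bh-\bh)\|_2=O(n^{-1})$ for bounded nonrandom $\ba$. Choose $\ba=(\bI-s(z)\bT)^{-1}\be_j$, where $\be_j$ is the $j$-th coordinate vector. It is bounded because $s(z)$ is not real. Let $V$ and $V_0$ be the complex conjugates of $\hat h_j-u_j$ and $h_j-u_j$. Then $\|Vg-V_0s(z)\|_2\to0$ by \eqref{hbound} and Lemma \ref{MP}. Using \eqref{sym} with $V$ and $\bT\ba$ in place of $F$ and $\ba$, we find
\begin{align*}
E\{V_0\,\ba\tp(\bh-\bu)\}&=E\{V\ba\tp(\hat\bh-\bu)\}+o(1)
=E\{Vg\,(\ba\tp\bT\bq)(\bq\tp\bh)\}+o(1)\\
&=s(z)E\{V_0\,\ba\tp\bT(\bh-\bu)\}+o(1),
\end{align*}
where the last step uses $\bT\bu=0$. By the choice of $\ba$, this says that $E\{V_0(h_j-u_j)\}\to0$, which is \eqref{coord}. The same statement holds for $\bk-\bv$. By the Cauchy--Schwarz inequality,
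\[
\Big|\sum_j(u_jh_jk_j^2-u_j^2v_j^2)\Big|\le|\bk|^2\Big(\sum_ju_j^2|h_j-u_j|^2\Big)^{1/2}+|\bk+\bv|\Big(\sum_ju_j^2|k_j-v_j|^2\Big)^{1/2},
\]
and the right side tends to zero in $L^1$ by \eqref{hbound} and \eqref{coord}. Together with \eqref{twoterms} and \eqref{hk}, this shows that $s(z)s(w)E\{F_0\zeta(\bq\tp\bk)^2\}$ equals
\begin{equation}\label{kernel}
\Big\{2(\bu\tp\bv)^2\int\frac{d\nu(\lambda)}{(z-\lambda)(w-\lambda)}+\kappa\,s(z)s(w)\sum_ju_j^2v_j^2\Big\}EF+o(1).
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
Integrate \eqref{kernel} against $\omega_{f_b}(w)$ and sum over $b$ to evaluate the right side of \eqref{stein}. Then take $\bu=\bv_a$, integrate against $\omega_{f_a}(z)$ and sum over $a$. By \eqref{HS} and dominated convergence, $E(ZF)=\ii t\sigma_n^2EF+o(1)$. In other words, $\phi_n(t)=Ee^{\ii(tZ+L)}$ satisfies
\[
\phi_n'(t)=-t\sigma_n^2\phi_n(t)+\epsilon_n(t),
\]
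where $\epsilon_n$ is uniformly bounded on $[0,1]$ and tends to zero pointwise. As $\sigma_n^2$ is bounded,
\[
e^{\sigma_n^2/2}\phi_n(1)-\phi_n(0)=\int_0^1e^{t^2\sigma_n^2/2}\epsilon_n(t)\,dt\to0 .
\]
This proves Theorem \ref{T1}. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

We quote three classical results on the location of the spectrum. None of them concerns fluctuations.

\medskip
1. \citep{SC95}. If $\alpha>0$ is outside the support of $H$ and $\psi'(\alpha)>0$, then $\psi(\alpha)$ is outside the support of $\nu$, and
\begin{equation}\label{inverse}
s(\psi(\alpha))=\frac1\alpha,\qquad s'(\psi(\alpha))=-\frac1{\alpha^2\psi'(\alpha)}.
\end{equation}
The same holds for $\psi_n$, $\nu_n$ and $s_n$ when $\alpha$ is not an eigenvalue of $\bT$.

2. \citep[Theorem 1.1]{BS98}. Under Assumptions 1--3, let a compact interval in $(0,\infty)$ have a neighbourhood that misses the supports of $\nu$ and of $\nu_n$ for all large $n$. Then almost surely it contains no eigenvalue of $\bB$ for all large $n$.

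3. \citep{YBK88,BYin93}. Under Assumptions 1 and 2, the largest eigenvalue of $\bX\bX\tp$ tends almost surely to $(1+\sqrt c)^2$. If $c<1$, the smallest tends almost surely to $(1-\sqrt c)^2$.

\medskip
Choose $\alpha_*$ strictly between $\limsup_n\alpha_{K+1}$ and $\alpha_K$ with $\psi'(\alpha_*)>0$. On $[\alpha_*,\infty)$ we have $\psi_n\to\psi$ and $\psi_n'\to\psi'$, and these derivatives are nondecreasing. So $\nu$ is supported below $\psi(\alpha_*)$, and $\nu_n$ below $\psi_n(\alpha_*)$ for large $n$. Fix $b$ with $\psi(\alpha_*)<b<\psi(\alpha_K)$. By results 2 and 3, the event $\Omega_n=\{\|\bB\|\le b\}$ has probability tending to one.

Let $\chi$ be smooth, equal to one on $[0,b]$ and compactly supported in $(-\infty,\psi(\alpha_K))$. The function $f_i(\lambda)=\chi(\lambda)/(\theta_i-\lambda)$ is admissible for large $n$. Both theorems follow from the next lemma.

\begin{Lemma}\label{linear}
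For $1\le i\le K$, $\xi_i=d_iW(\bu_i,f_i)+o_p(1)$.
\end{Lemma}

\begin{proof}
Fix $y\in\mathbb R$ and put $z=\theta_i(1+y/\sqrt n)$, so that $\xi_i>y$ means $\lambda_i>z$. With $\bY=\bX\tp\bU_1$, the nonzero eigenvalues of $\bS_n$ are those of $\bB+\bY\bLambda_S\bY\tp$. On $\Omega_n$ and for large $n$, both diagonal blocks of
\[
\begin{pmatrix}\bB-z\bI&\bY\\ \bY\tp&-\bLambda_S^{-1}\end{pmatrix}
\]
are negative definite. By Sylvester's law of inertia, the two Schur complements
\[
\bB+\bY\bLambda_S\bY\tp-z\bI\qquad\text{and}\qquad\bQ=\bY\tp(z\bI-\bB)^{-1}\bY-\bLambda_S^{-1}
\]
have equally many positive eigenvalues. Hence $\xi_i>y$ if and only if the $i$-th largest eigenvalue $\mu_i$ of $\bQ$ is positive.

Let $f(\lambda)=\chi(\lambda)/(z-\lambda)$ and $\bW=\sqrt n\{\bY\tp f(\bB)\bY-n^{-1}\tr f(\bB)\,\bI\}$. Theorem \ref{T1}, applied with $\varphi=0$ to multiples of $f$, shows that $W(\bu,f)$ is tight for unit vectors $\bu$ in the range of $\bU_1$. So $\bW=O_p(1)$ by polarization. Since $\sqrt n(f-f_i)$ is admissible, we likewise get $W_{ii}=W(\bu_i,f_i)+o_p(1)$. By Lemma \ref{MP}, \eqref{inverse} and Taylor's formula,
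\[
\frac1n\tr f(\bB)=s_n(z)+O_p(n^{-1})=\frac1{\alpha_i}-\frac{y}{d_i\sqrt n}+o_p(n^{-1/2}).
\]
Consequently, on $\Omega_n$,
\begin{equation}\label{Q}
\bQ=(\alpha_i^{-1}\bI-\bLambda_S^{-1})+n^{-1/2}\{\bW-(y/d_i)\bI+o_p(1)\}.
\end{equation}
The first matrix on the right is fixed and diagonal. Its entries strictly decrease and its $i$-th entry is zero. First order perturbation of a simple eigenvalue gives $\sqrt n\,\mu_i=W_{ii}-y/d_i+o_p(1)$.

Put $V_i=d_iW(\bu_i,f_i)$. We have shown that, for each fixed $y$, the events $\{\xi_i>y\}$ and $\{V_i+o_p(1)>y\}$ agree on $\Omega_n$. Apply this to the finitely many multiples $y$ of $\epsilon$ in $[-A-2\epsilon,A+2\epsilon]$. It gives $P(|\xi_i-V_i|>2\epsilon,\ |V_i|\le A)\to0$ for all $\epsilon,A>0$. The lemma follows because $V_i$ is tight.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
By Lemma \ref{linear}, $\bt\tp\bxi=Z+o_p(1)$ with $Z=\sum_iW(\bu_i,t_id_if_i)$. By \eqref{inverse}, $\int f_i\,d\nu\to1/\alpha_i$ and $\int f_i^2\,d\nu\to1/\{\alpha_i^2\psi'(\alpha_i)\}$. The $\bu_i$ are orthonormal, so comparing \eqref{sig} with \eqref{cov} gives $\sigma_n^2\to\bt\tp\bSigma_\lambda\bt$. Apply Theorem \ref{T1} with $\varphi=0$. \qed

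\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
By result 3, any neighbourhood of \eqref{interval} contains all the $\lambda_j$ with probability tending to one. For large $n$ it also contains the support of $F^{c_n,H_n}$, which lies between $\alpha_pI(c_n<1)(1-\sqrt{c_n})^2$ and $\alpha_1(1+\sqrt{c_n})^2$. After multiplying by a cutoff, we may therefore assume that $\varphi$ is admissible. Lemma \ref{MP}, with $\bGamma\tp\bGamma$ in place of $\bT$, shows that $L_p(\varphi)$ is tight. Now apply Theorem \ref{T1} to the same $Z$ and to $L=\tau\tr\varphi(\bS_n)$. The nonrandom centring in $L_p(\varphi)$ multiplies both terms by one factor of modulus one. \qed

\begin{Rem}\label{ext}
The position and the simplicity of the spikes are not used in Theorem \ref{T1}. Suppose that a positive spike $\alpha_i$ with $\psi'(\alpha_i)>0$ merely keeps a positive distance from the spectrum of $\bT$. Then $\psi(\alpha_i)\ge\alpha_i\psi'(\alpha_i)>0$, and results 1 and 2 give an interval around $\psi(\alpha_i)$ free of eigenvalues of $\bB$. Take a cutoff that vanishes near $\psi(\alpha_i)$ and equals one on the spectrum of $\bB$ and on the supports of $\nu$ and $\nu_n$. The inertia count is shifted by the number $N_i$ of eigenvalues of $\bB$ above this interval. The same proof then applies to $\lambda_{N_i+i}$, the sample eigenvalue generated by $\alpha_i$. For a multiple spike, \eqref{Q} gives Lemma \ref{linear} with the ordered eigenvalues of the corresponding block of $\bW$, taken at $y=0$, in place of $W(\bu_i,f_i)$.
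\end{Rem}

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{MP}.}
By conjugation we may take $\im z>0$. We use the characterization of the Marchenko--Pastur law in \cite{SB95}: $1/s_n(z)$ is the only solution $\beta$ of $\psi_n(\beta)=z$ in the upper half plane, and likewise for $s$ and $\psi$. It implies that
\begin{equation}\label{stab}
|1/\beta-s_n(z)|\le4\eta^{-2}|\psi_n(\beta)-z|\qquad\text{whenever }\im\beta\ge\eta .
\end{equation}
Indeed, if $|\psi_n(\beta)-z|\le\eta/2$, then $1/\beta=s_n(\psi_n(\beta))$, and $|s_n'|\le4\eta^{-2}$ between $z$ and $\psi_n(\beta)$. Otherwise it suffices to bound the left side by $2/\eta$. The choice $\beta=1/s(z)$, which has $\im\beta\ge\eta$ by the Cauchy--Schwarz inequality, shows that $s_n(z)\to s(z)$.

Let $\hat\bM=\bT+\bT\bX\bG\bX\tp\bT$. Like $\bM$, it has norm $\lesssim1$, and $\hat\bM-\bM$ has rank at most one by \eqref{schur}. So $\tr(\hat\bM-\bM)\bA\lesssim1$ for nonrandom $\bA$ with $\|\bA\|\lesssim1$. For the same reason, deleting any column of $\bX_1$ changes $\tr\bM\bA$ by $\lesssim1$. The Efron--Stein inequality states that $\Var Y\le\sum_kE|Y-Y_k|^2$ whenever $Y_k$ does not depend on the $k$-th column. It gives $\Var(\tr\bM\bA)\lesssim n$, and then by \eqref{quad},
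\begin{equation}\label{var}
\Var(\bx\tp\bM\bA\bx)\lesssim n^{-1}.
\end{equation}
Put $\beta=z-E\bx\tp\bM\bx$ and $\varepsilon=\bx\tp\bM\bx-E\bx\tp\bM\bx$. Then $\im\beta\ge\eta$, $\beta\lesssim1$ and $g-1/\beta=g\varepsilon/\beta$. Hence
\begin{equation}\label{gbeta}
\|g-1/\beta\|_2\lesssim n^{-1/2},\qquad Eg-1/\beta=\beta^{-1}E\{(g-1/\beta)\varepsilon\}\lesssim n^{-1}.
\end{equation}
The first row of $\bG\bX\tp\bT$ is $g\,\bx\tp\bM$. By symmetry of the columns,
\[
n^{-1}E\tr(\hat\bM-\bT)\bA=E(g\,\bx\tp\bM\bA\bT\bx).
\]
Replacing $\hat\bM$ by $\bM$ and $g$ by $1/\beta$ changes the two sides by $\lesssim n^{-1}$, in view of \eqref{var} and \eqref{gbeta}. Thus
\[
n^{-1}E\tr\bM\bA(\bI-\bT/\beta)-n^{-1}\tr\bT\bA\lesssim n^{-1}.
\]
Take $\bA=(\bI-\bT/\beta)^{-1}$, whose norm is at most $|\beta|/\eta$. The left side becomes $z-\psi_n(\beta)$, so $1/\beta-s_n(z)\lesssim n^{-1}$ by \eqref{stab}. With \eqref{gbeta}, this proves that $g\to s(z)$ in probability and that
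\[
E\tr\bG-ns_n(z)=n\{Eg-s_n(z)\}\lesssim1 .
\]
Integration against $\omega_f$ bounds the mean of $\tr f(\bB)-n\int f\,d\nu_n$. By the Efron--Stein inequality and Lemma \ref{expand}, its variance is at most $nE|\langle\bC\rangle+\cR|^2\le C$. \qed

\end{document}
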